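\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\ca}{{\mathcal A}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\ra}{\rightarrow}
\newcommand{\arr}[1]{\xrightarrow{#1}}
\newcommand{\id}{\mathbf{1}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{A short proof of the balance criterion for stable categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nicol\'as and Saor\'{\i}n determined when the stable category of an abelian category modulo an additive subcategory $\ct$ of projective objects is balanced. We give a short proof of their theorem in its full generality. The key step writes an epimorphism that becomes monic in the stable category as a section followed by an epimorphism with kernel in $\ct$. We also give a short proof of their criterion for weak balance.
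\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\ca$ be an abelian category and $\ct$ a full subcategory closed under finite direct sums. The morphisms that factor through an object of $\ct$ form an ideal, and the quotient of $\ca$ by this ideal is the \emph{stable category} $\ul{\ca}$. The classical instance is that of modules modulo projectives \cite{AB}. Under approximation hypotheses on $\ct$, the stable category carries left and right triangulated structures \cite{BM,BR}. Even then it can fail to be \emph{balanced}: a morphism may be both monic and epic without being invertible.

When the objects of $\ct$ are projective, Nicol\'as and Saor\'{\i}n gave four conditions on $\ca$, each equivalent to the balance of $\ul{\ca}$ \cite[Theorem 1]{NS}; see also \cite[Chapter 2]{N}. (Our references to \cite{NS}, and our comparisons with it, concern the arXiv version.) The substance of the theorem is that balance can be tested on short exact sequences whose first term lies in $\ct$. Their proof, the only one we know, first describes the epimorphisms of $\ca$ that become monic, epic or invertible in $\ul{\ca}$. Its longest step then produces, for each non-split monomorphism that factors through $\ct$, a morphism into $\ct$ witnessing that the cokernel map is not epic in $\ul{\ca}$. This is done in two cases, according to whether a certain pushout sequence splits, each with its own construction and verification.

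We use the same pushout, but observe that the morphism between the middle terms is a section. A morphism that is monic and epic in $\ul{\ca}$ thus becomes a composite $ew$, where $w$ is a section and $e$ is an epimorphism with kernel in $\ct$. The main implication is now formal. The morphism $e$ is epic in $\ul{\ca}$ because $ew$ is, so the test makes it invertible there, and an epic section is an isomorphism. No witness has to be constructed and there are no cases. We also do without the pullback criterion \cite[Proposition 1]{NS} and its dual, and we replace the description of isomorphisms \cite[Proposition 6]{NS} by a one-line lifting argument.

The closest precedent for this factorization is in the work of Martsinkovsky and Zangurashvili \cite[Section 4]{MZ}. For modules modulo all projectives, they obtain it from a theorem of Hilton and Rees on $\Ext$ functors \cite[Theorem 2.5]{HR}, which assumes enough projectives. They use it to split stable monomorphisms into a module $Y$ such that $\Ext^1(Y,?)$ vanishes on projectives. What we add is the direct derivation of the factorization for arbitrary $\ca$ and $\ct$, and its use in proving the balance criterion.

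Section \ref{sec:prelim} proves the known elementary facts that we need. Section \ref{sec:balance} contains the factorization and the balance criterion (Theorem \ref{thm:balance}). These two sections use only the basic properties of abelian categories. Section \ref{sec:weak} treats the companion result on weak balance \cite[Theorem 2]{NS}, and Section \ref{sec:examples} illustrates the test.

From now on the objects of $\ct$ are projective in $\ca$, and $\ct$ is closed under isomorphisms and finite direct sums. Closure under direct summands, which is assumed in \cite{NS}, will be needed only in Section \ref{sec:weak}. We write $\ol{f}$ for the class of $f$ in $\ul{\ca}$ and call $f$ \emph{null} if $\ol{f}=0$. Thus $\ol{f}$ is a monomorphism (resp.\ an epimorphism) if and only if $a$ is null whenever $fa$ (resp.\ $af$) is null. For $T\in\ct$, the inclusion $X\ra X\oplus T$ and the projection $X\oplus T\ra X$ become isomorphisms in $\ul{\ca}$.

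Sections and retractions are split monomorphisms and split epimorphisms. We view a monomorphism $\mu:K\ra X$ as a subobject and, for $h:X\ra T$, write $h(K)$ for the image of $h\mu$. A morphism $\tilde{h}:X\ra h(K)$ \emph{coincides with $h$ on $K$} if $\tilde{h}\mu$ is the canonical epimorphism $K\ra h(K)$. To give such an $\tilde{h}$ is to give $d:X\ra T$ with $d\mu=h\mu$ and $\im(d)\subseteq h(K)$.

\section{Monomorphisms and epimorphisms modulo projective objects}\label{sec:prelim}

A morphism out of an object of $\ct$ lifts along any epimorphism. Consequently:
\begin{enumerate}
\item[(L)] If $f:X\ra Y$ is an epimorphism in $\ca$ and $a:Z\ra Y$ is null, then $a=fb$ for some null morphism $b$.
\end{enumerate}
We apply this to a short exact sequence in $\ca$,
\begin{equation}\label{ses}
0\ra K\arr{\mu}X\arr{f}Y\ra 0.
\end{equation}
Part 1) of the next lemma is \cite[Proposition 5]{NS}, with the argument used for modules in \cite[Section 4]{MZ}. Part 2) is standard.

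\begin{lemma}\label{lem:lift}
In the sequence \eqref{ses}:
\begin{enumerate}[1)]
\item $\ol{f}$ is a monomorphism if and only if $\mu$ is null.
\item If $\ol{f}$ is a retraction, then so is $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) Necessity follows from $f\mu=0$. Conversely, let $\mu$ and $fa$ be null. By (L), $fa=fb$ with $b$ null. Then $a-b$ factors through $\mu$, so $a$ is null.

2) If $\id_Y-fs$ is null, then $\id_Y-fs=fb$ by (L), and $f(s+b)=\id_Y$.
\end{proof}

The equivalence of 1) and 2) below is \cite[Proposition 4]{NS}, and the use of the quotient $T/h(K)$ comes from there.

\begin{proposition}\label{prop:epi}
For the sequence \eqref{ses}, the following conditions are equivalent:
\begin{enumerate}[1)]
\item $\ol{f}$ is an epimorphism.
\item For each $h:X\ra T$ with $T\in\ct$, some $\tilde{h}:X\ra h(K)$ coincides with $h$ on $K$.
\item For each $h:X\ra T$ with $T\in\ct$, some $g:Y\ra T$ satisfies $K+\ker(h-gf)=X$.
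\end{enumerate}
\end{proposition}
\begin{proof}
The morphisms $d:X\ra T$ with $d\mu=h\mu$ are those of the form $d=h-gf$, and they satisfy $d^{-1}(h(K))=d^{-1}(d(K))=K+\ker(d)$. So 2) and 3) both say that for each $h$ there is a $g$ with
\begin{equation}\label{star}
\im(h-gf)\subseteq h(K).
\end{equation}

Suppose that $\ol{f}$ is an epimorphism. Given $h$, let $q:T\ra T/h(K)$ be the projection. Since $qh\mu=0$, we have $qh=af$ for some $a$. Then $af$ is null, hence so is $a$, and (L) gives $a=qg$. Thus $q(h-gf)=0$, which is \eqref{star}.

Conversely, let $af$ be null, say $af=ph$ with $h:X\ra T$ and $T\in\ct$. Choose $g$ as in \eqref{star}. Since $ph\mu=0$, the morphism $p$ vanishes on $h(K)$. Hence $af=ph=pgf$, and $a=pg$ is null.
\end{proof}

The last preliminary is \cite[Lemma 3]{NS}, with the same construction. The module case is attributed there to Auslander and Bridger \cite{AB}.

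\begin{lemma}\label{lem:onto}
Every epimorphism of $\ul{\ca}$ is, up to an isomorphism of its domain, the class of an epimorphism of $\ca$.
\end{lemma}
\begin{proof}
Let $f:X\ra Y$ have cokernel $c:Y\ra C$. If $\ol{f}$ is an epimorphism, then $c$ is null, so it factors through some $p:T\ra C$ with $T\in\ct$, and $p$ is an epimorphism. Write $p=cg$. The image of $[f\ \ g]:X\oplus T\ra Y$ contains $\ker(c)$ and maps onto $C$, so it is $Y$. Finally, $f$ is the composite of $[f\ \ g]$ with the inclusion $X\ra X\oplus T$, which is invertible in $\ul{\ca}$.
\end{proof}

\section{Balance modulo projective objects}\label{sec:balance}

We begin with the factorization announced in the introduction.

\begin{proposition}\label{prop:factor}
If $\mu$ is null in \eqref{ses}, then $f=ew$ in $\ca$, where $w$ is a section and $e$ is an epimorphism with kernel in $\ct$.
\end{proposition}
\begin{proof}
Write $\mu=vu$ with $u:K\ra T$ and $T\in\ct$. The pushout along $u$ gives a commutative diagram with exact rows
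\[\xymatrix{
0\ar[r] & K\ar[r]^{\mu}\ar[d]_{u} & X\ar[r]^{f}\ar[d]^{w} & Y\ar[r]\ar@{=}[d] & 0\\
0\ar[r] & T\ar[r] & X'\ar[r]^{e} & Y\ar[r] & 0.
}\]
Since $\id_X\mu=vu$, the pair $(\id_X,v)$ induces $r:X'\ra X$ with $rw=\id_X$.
\end{proof}

We can now prove the balance criterion. Its conditions are numbered as in \cite[Theorem 1]{NS}.

\begin{theorem}[Nicol\'as--Saor\'{\i}n]\label{thm:balance}
For an abelian category $\ca$ and a full subcategory $\ct$ of projective objects closed under finite direct sums, the following conditions are equivalent:
\begin{enumerate}[1)]
\item The stable category $\ul{\ca}$ is balanced.
\item For each non-split monomorphism $K\ra X$ that factors through an object of $\ct$, there are $T'\in\ct$ and $h:X\ra T'$ such that no $\tilde{h}:X\ra h(K)$ coincides with $h$ on $K$.
\item For each non-split monomorphism $T\ra X$ with $T\in\ct$, there are $T'\in\ct$ and $h:X\ra T'$ such that no $\tilde{h}:X\ra h(T)$ coincides with $h$ on $T$.
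\item An epimorphism $f:X\ra Y$ with kernel $\mu:K\ra X$ is a retraction provided that
\begin{enumerate}
\item[i)] $\mu$ factors through an object of $\ct$, and
\item[ii)] for each $h:X\ra T$ with $T\in\ct$, the canonical epimorphism $K\ra h(K)$ factors through $\mu$.
\end{enumerate}
\item For each non-split epimorphism $f:X\ra Y$ with kernel in $\ct$, there are $T'\in\ct$ and $h:X\ra T'$ such that $\ker(f)+\ker(h-gf)\neq X$ for all $g:Y\ra T'$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:epi}, conditions 2) and 4) are restatements of (A) below, and conditions 3) and 5) are restatements of (B).
\begin{enumerate}
\item[(A)] Every sequence \eqref{ses} with $\mu$ null and $\ol{f}$ an epimorphism splits.
\item[(B)] Every sequence \eqref{ses} with $K\in\ct$ and $\ol{f}$ an epimorphism splits.
\end{enumerate}

$1)\Rightarrow\mathrm{(A)}$ By Lemma \ref{lem:lift}(1), the epimorphism $\ol{f}$ is a monomorphism, hence an isomorphism. The sequence splits by Lemma \ref{lem:lift}(2).

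$\mathrm{(A)}\Rightarrow\mathrm{(B)}$ If $K\in\ct$, then $\mu$ is null.

$\mathrm{(B)}\Rightarrow 1)$ Let $\ol{f}$ be a monomorphism and an epimorphism. By Lemma \ref{lem:onto} we may assume that $f$ is an epimorphism in $\ca$. Its kernel map is null, so $f=ew$ as in Proposition \ref{prop:factor}. Since $\ol{e}\,\ol{w}$ is an epimorphism, so is $\ol{e}$, and (B) shows that $e$ splits. As $\ker(e)\in\ct$, this makes $\ol{e}$ an isomorphism. Thus the epimorphism $\ol{f}=\ol{e}\,\ol{w}$ is a section, and therefore an isomorphism.
\end{proof}

\section{Weak balance modulo projective objects}\label{sec:weak}

In this section $\ct$ is also closed under direct summands, so that its objects are exactly the zero objects of $\ul{\ca}$. We further assume that $\ct$ is \emph{functorially finite}. This means that each $Y$ has a \emph{precover} $T_Y\ra Y$, with $T_Y\in\ct$, through which all morphisms from objects of $\ct$ to $Y$ factor, and dually that each $X$ has a \emph{preenvelope} $m:X\ra T^X$.

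We recall the left and right triangulated structures of $\ul{\ca}$ from \cite{BM} and \cite[Chapter II]{BR}. The left and right triangles on the class of $f:X\ra Y$ are, up to isomorphism,
\[\Omega Y\ra P\ra X\arr{\ol{f}}Y\qquad\text{and}\qquad X\arr{\ol{f}}Y\ra Q\ra\Sigma X,\]
where $P$ is the pullback of $f$ and $T_Y\ra Y$, and $Q$ is the pushout of $f$ and $m$. Following \cite{NS}, we call $\ol{f}$ a \emph{strong monomorphism} if $P$ is zero in $\ul{\ca}$ and a \emph{strong epimorphism} if $Q$ is. The category $\ul{\ca}$ is \emph{weakly balanced} if every morphism with both properties is invertible.

A strong epimorphism is an epimorphism: if $af$ is null, then it factors through $m$, so $a$ factors through $Q\in\ct$. For the sequence \eqref{ses} we have $Q\cong T^X/m(K)$ and, since $T_Y$ is projective, $P\cong K\oplus T_Y$. In that case $\ol{f}$ has both properties if and only if
\begin{equation}\label{strong}
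K\in\ct\qquad\text{and}\qquad T^X/m(K)\in\ct.
\end{equation}

In the proof below, the Yoneda argument and the arguments with injective objects are those of \cite{NS}. The saving is that we look only at $K\cap\ker(m)$, and so avoid the decomposition of strong epimorphisms in \cite[Proposition 7]{NS}.

\begin{theorem}[Nicol\'as--Saor\'{\i}n]\label{thm:weak}
Under the hypotheses of this section, consider these conditions:
\begin{enumerate}[1)]
\item Each object of $\ct$ embeds in an object of $\ct$ that is injective in $\ca$.
\item Each nonzero $T\in\ct$ has a nonzero morphism to an object of $\ct$ that factors through an injective object of $\ca$.
\item $\ul{\ca}$ is weakly balanced.
\item An epimorphism $f:X\ra Y$ of $\ca$ is invertible provided that $\ker(f)\in\ct$ and all morphisms from $X$ to objects of $\ct$ vanish on $\ker(f)$.
\item For each monomorphism $j:T\ra X$ with $0\neq T\in\ct$, there are $T'\in\ct$ and $h:X\ra T'$ with $hj\neq 0$.
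\item For no $Y\in\ca$ does $\Ext^1_{\ca}(Y,?)_{|\ct}$ have a nonzero representable subfunctor.
\end{enumerate}
Conditions 3)--6) are equivalent, and $1)\Rightarrow 2)\Rightarrow 3)$. If $\ca$ has enough injectives, then also $3)\Rightarrow 2)$.
\end{theorem}
\begin{proof}
Conditions 4) and 5) are contrapositives of each other.

$5)\Leftrightarrow 6)$ By Yoneda's lemma, the morphisms $\ct(T,?)\ra\Ext^1_{\ca}(Y,?)_{|\ct}$ are the connecting morphisms of the exact sequences $0\ra T\arr{j}X\ra Y\ra 0$. The kernel of such a morphism at $T'$ is $\{hj\mid h:X\ra T'\}$. So 5) says exactly that none of them is a monomorphism when $T\neq 0$.

$3)\Rightarrow 4)$ For $f$ as in 4), with kernel $K$, we have $m(K)=0$, so \eqref{strong} holds. Hence $\ol{f}$ is invertible, and $f$ splits by Lemma \ref{lem:lift}(2). A retraction of $X$ onto $K$ must vanish on $K$, so $K=0$.

$5)\Rightarrow 3)$ By Lemma \ref{lem:onto}, it suffices to show that a sequence \eqref{ses} satisfying \eqref{strong} splits. As $T^X/m(K)$ is projective, $m(K)$ is a direct summand of $T^X$ and hence projective. The kernel $N$ of $K\ra m(K)$ is therefore a direct summand of $K$, and lies in $\ct$. Every morphism from $X$ to an object of $\ct$ factors through $m$ and so vanishes on $N$. By 5), $N=0$. Thus $m\mu$ is a section, and so is $\mu$.

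Finally, $1)\Rightarrow 2)$ is immediate, and $2)\Rightarrow 5)$ holds because a morphism $T\ra T'$ that factors through an injective object extends along $j$. If there are enough injectives, applying 5) to an embedding of $T$ in an injective object gives 2).
\end{proof}

\section{Two examples}\label{sec:examples}

We close by checking condition (B) in two known situations; compare \cite[Corollary 3 and Section 6]{NS}.

\begin{example}
If the objects of $\ct$ are also injective, then every sequence \eqref{ses} with $K\in\ct$ splits. Hence $\ul{\ca}$ is balanced.
\end{example}

\begin{example}
The category of abelian groups modulo the free ones is not balanced. Indeed, $\mathbf{Q}$ has no nonzero morphism to a free abelian group, so the non-split epimorphism $\mathbf{Q}\ra\mathbf{Q}/\mathbf{Z}$ remains an epimorphism by Proposition \ref{prop:epi}, and (B) fails.

For finitely generated abelian groups, (B) holds. Let $K$ be free and $\ol{f}$ an epimorphism in \eqref{ses}, and let $h$ be the projection of $X$ onto its quotient by the torsion subgroup. This quotient is free and $h$ is injective on $K$. So the morphism $\tilde{h}:X\ra h(K)\cong K$ given by Proposition \ref{prop:epi} splits the sequence.
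\end{example}

\begin{thebibliography}{9}

\bibitem{AB} M.~Auslander and M.~Bridger, \emph{Stable module theory}, Mem. Amer. Math. Soc. \textbf{94} (1969).

\bibitem{BM} A.~Beligiannis and N.~Marmaridis, \emph{Left triangulated categories arising from contravariantly finite subcategories}, Comm. Algebra \textbf{22} (1994), 5021--5036.

\bibitem{BR} A.~Beligiannis and I.~Reiten, \emph{Homological and homotopical aspects of torsion theories}, Mem. Amer. Math. Soc. \textbf{188} (2007), no.~883.

\bibitem{HR} P.~J.~Hilton and D.~Rees, \emph{Natural maps of extension functors and a theorem of R.~G.~Swan}, Proc. Cambridge Philos. Soc. \textbf{57} (1961), 489--502.

\bibitem{MZ} A.~Martsinkovsky and D.~Zangurashvili, \emph{The stable category of a left hereditary ring}, J. Pure Appl. Algebra \textbf{219} (2015), 4061--4089; arXiv:1408.2904.

\bibitem{N} P.~Nicol\'as, \emph{On torsion torsionfree triples}, Ph.D. thesis, Universidad de Murcia, 2007; arXiv:0801.0507.

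\bibitem{NS} P.~Nicol\'as and M.~Saor\'{\i}n, \emph{Balance in stable categories}, Algebr. Represent. Theory \textbf{12} (2009), 543--566; arXiv:math/0610122.

\end{thebibliography}
\end{document}
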